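\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{quest}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ro}{\mathring R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

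\title{Instability of all thin static black strings and black branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a static vacuum black string is unstable as soon as its mass is small compared with the length of the circle that it wraps. This holds in every spacetime dimension $n\geq5$, for uniform and non-uniform strings alike, and with no assumption of spatial symmetry. Instability is meant in the sense of negative canonical energy: the string is not a local maximum of entropy at fixed mass. The stable static endpoint of the Gregory-Laflamme instability conjectured by Horowitz and Maeda therefore does not exist for thin strings.

For black branes wrapping a flat torus, we bound the number of unstable directions from below by a quantity of the same order as the number of Gregory-Laflamme modes of the uniform brane with the same mass.

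The same argument gives a hoop inequality: the diameter of a stable horizon is at most a dimensional constant times its gravitational radius.
\end{abstract}

\maketitle

\section{Introduction}

The uniform black string is the product of a Schwarzschild-Tangherlini spacetime with a circle. Gregory and Laflamme discovered that it is unstable when the circle is long compared with the horizon radius, and they suggested that the horizon then breaks into separate black holes \cite{GL}. Such a breakup would violate cosmic censorship, and so the endpoint of the instability became a basic problem of higher-dimensional gravity.

Horowitz and Maeda proved that a horizon cannot pinch off in finite affine parameter \cite{HM}. They conjectured that the string settles down instead to a new static solution, which is not translation invariant and whose horizon still wraps the circle. More precisely, they predicted such a solution for \emph{every} length above the Gregory-Laflamme threshold, expected it to be stable and a local maximum of entropy, and made the same proposal for black branes \cite[Section~3]{HM}. Since mass can only be radiated away, the conjecture requires a positive answer to the following question.

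\begin{quest}\label{q:HM}
On a circle of given length, are there stable static black strings of arbitrarily small mass?
\end{quest}

Theorem~\ref{thm:main} below shows that the answer is no in every dimension.

This answer was expected on numerical grounds. Gubser \cite{Gubser} and Wiseman \cite{Wiseman} constructed a branch of non-uniform strings issuing from the threshold, and in low dimensions these are too massive to be endpoints. Sorkin \cite{Sorkin} found that the situation reverses above dimension $13$. There, perturbative and numerical work produces stable non-uniform strings in a bounded range of masses \cite{FMR2,ELMST}, so that the conjecture appears to be correct near the threshold. In dimension $5$, the simulations of Lehner-Pretorius \cite{LP} and Figueras-Fran\c{c}a-Gu-Andrade \cite{FFGA} show a cascade towards pinch-off.

These works follow particular branches or particular evolutions, with spherical symmetry in the noncompact directions. They do not exclude other static solutions, and no classification is available; see \cite{HO} for a discussion of possible phase diagrams. To our knowledge, the existing proofs of instability, by Hollands-Wald \cite{HW} and Collingbourne \cite{Collingbourne}, concern translation invariant strings and branes. The aim of this article is to treat all static solutions at once.

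\subsection{Stability of static Kaluza-Klein black holes}

Let $T$ be a flat torus of dimension $k\geq1$ and volume $|T|$, let $d\geq3$, and let $n=d+k+1$ be the spacetime dimension. We write $(x,y)$ for the points of $Z=\R^d\times T$, $\gamma_Z$ for its flat metric, and $r=|x|$.

A \emph{static Kaluza-Klein black hole} is a vacuum metric $-N^2dt^2+\gamma$ of the following kind. The manifold $M^{n-1}$ is connected, with nonempty compact \emph{connected} boundary $\Sigma$, the horizon. The metric $\gamma$ and the function $N$ are smooth up to the boundary, and
\begin{equation}\label{eq:static}
 N\Ric_\gamma=\nabla^2N,\qquad \Delta_\gamma N=0,\qquad N>0\text{ on }M\setminus\Sigma,\qquad N=0\text{ on }\Sigma .
\end{equation}
The complement of a compact subset of $M$ is identified with $\{r>r_1\}\subset Z$, where
\begin{equation}\label{eq:decay}
 |\partial^j(\gamma-\gamma_Z)|+|\partial^j(N-1)|=\cO(r^{-q-j})\qquad\text{for }0\leq j\leq2\text{ and some }q>\tfrac{d-2}2 .
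\end{equation}
Lowering $q$, we assume that $q<d-2$. Then $\gamma$ is scalar-flat, $0\leq N<1$, $\Sigma$ is totally geodesic, and $|dN|$ equals a constant $\kappa>0$ on $\Sigma$. We denote by $A$ the area of $\Sigma$ and by
\[
 m=\frac1{16\pi}\lim_{R\to\infty}\int_{\{r=R\}}(\partial_a\gamma_{ab}-\partial_b\gamma_{aa})\,\nu^b
\]
the ADM mass.

We call the black hole \emph{bubble-free} if the coordinate $y$ at infinity extends to a continuous map $M\to T$. It is a \emph{black brane} if, for some such extension, the restriction $\Sigma\to T$ is not homotopic to a non-surjective map. For $k=1$ we speak of a \emph{black string}, and the condition says that some loop in the horizon winds around the circle. Every solution with the topology of the uniform brane is a black brane.

Call a metric on $M$ \emph{admissible} if it is scalar-flat, has minimal boundary, and satisfies the decay condition on $\gamma$ in \eqref{eq:decay}. These are time-symmetric vacuum initial data with the same torus at infinity. The \emph{index} $\ind(\gamma)$ is the supremum of the integers $j$ for which there is a smooth $j$-parameter family of admissible metrics through $\gamma$, with constant boundary area, along which the mass has a nondegenerate local maximum at $\gamma$. We say that the black hole is \emph{unstable} if $\ind(\gamma)\geq1$.

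Along such a family, the Hessian of the mass is the canonical energy $\delta^2m-\frac\kappa{8\pi}\delta^2A$ of perturbations with $\delta m=\delta A=0$ and no momentum. Our notion of instability therefore implies:
\begin{itemize}
\item the criterion for dynamical instability of Hollands-Wald \cite{HW}, see also \cite{PW}, and
\item the failure of the local minimality of mass at fixed area, which underlies the local Penrose inequalities of Figueras-Murata-Reall \cite{FMR1}.
\end{itemize}
Our proof also gives nearby admissible metrics with the same mass and larger area, see Remark~\ref{rem:entropy}. So the black holes that we destabilize are not local maxima of entropy.

\subsection{Instability of thin strings and branes}

Define the \emph{thickness} $r_0$ by
\[
 r_0^{\,d-2}=m/|T|.
\]
Up to a dimensional factor, this is the horizon radius of the uniform brane of mass $m$. The mass is positive by \eqref{eq:mass} below.

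\begin{theorem}\label{thm:main}
For every $n\geq5$ there is $c=c(n)>0$ such that every static black brane of spacetime dimension $n$ satisfies
\begin{equation}\label{eq:main}
 \ind(\gamma)\geq c\,\frac{|T|}{r_0^{\,k}}-1 .
\end{equation}
\end{theorem}

The Gregory-Laflamme modes of the uniform brane have wave numbers at most a constant times $r_0^{-1}$. When $T$ is large in all directions, their number is thus of order $|T|r_0^{-k}$, as in \eqref{eq:main}. For $k=1$ we have $r_0^{n-4}=m/L$, where $L$ is the length of the circle, and we obtain the answer to Question~\ref{q:HM}.

\begin{corollary}\label{cor:HM}
For every $n\geq5$ there is $\mu_n>0$ such that every static black string with $m<\mu_nL^{n-3}$ is unstable. In particular, the Horowitz-Maeda conjecture fails for thin strings in every dimension.
\end{corollary}

\begin{remark}
Passing to a finite cover of $T$ does not change $r_0$. Hence every static solution with the topology of the uniform brane, whatever its mass, is unstable on all covers of large degree. No periodic pattern of this topology is a stable state of the infinitely extended string or brane.
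\end{remark}

\subsection{A hoop inequality for stable black holes}

In dimension $n\geq5$, the length of a horizon is not controlled by $m^{1/(n-3)}$, and black strings are the standard counterexample to this form of Thorne's hoop conjecture \cite[Section~8.9]{ER}. We show that stability restores the inequality. Let $v(s)$ be the volume of a ball of radius $s$ in $Z$, and define the \emph{gravitational radius} $\rho$ by
\begin{equation}\label{eq:rho}
 m\int_\rho^\infty\frac{s\,ds}{v(s)}=1 .
\end{equation}
This is the distance at which the Newtonian potential of a point mass $m$ in $Z$ is of order one.

\begin{theorem}\label{thm:hoop}
There are constants $c(n),C(n)>0$ such that every bubble-free static Kaluza-Klein black hole satisfies
\[
 \ind(\gamma)\geq c(n)\,\frac{\diam\Sigma}{\rho}-1,
\]
where the diameter is measured in $(M,\gamma)$. In particular, let $L$ be the length of the shortest closed geodesic of $T$. If $\ind(\gamma)=0$ and $m\leq L^{n-3}$, then
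\begin{equation}\label{eq:hoop}
 \diam\Sigma\leq C(n)\,m^{\frac1{n-3}} .
\end{equation}
\end{theorem}

\subsection{Idea of proof}

The following notation is used throughout. We work on the Riemannian section
\[
 g=N^2d\tau^2+\gamma,\qquad \tau\in\R/\tfrac{2\pi}\kappa\mathbb Z .
\]
It is standard that $g$ closes up smoothly along $\Sigma$ and defines a complete Ricci-flat manifold $(X^n,g)$ without boundary. The translations and reflections of $\tau$ give an isometric action of $O(2)$ with fixed set $\Sigma$ and quotient $M$, and \emph{invariant} always refers to this action. We set
\[
 W=|dN|,\qquad d\mu=\tfrac\kappa{2\pi}\,dv_g,\qquad V(p,s)=\mu(B(p,s)).
\]
Thus $\int_Xf\,d\mu=\int_MfN\,dv_\gamma$ for invariant $f$. For $p\in\Sigma$, the ball $B(p,s)\subset X$ is the preimage of the corresponding ball of $M$. Our Laplacian is $\Delta=\tr\nabla^2$, all two-tensors carry the norm $|h|^2=h_{ij}h^{ij}$, and
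\[
 (\dv h)_j=\nabla^ih_{ij},\qquad (\Ro h)_{ij}=R_{ikjl}h^{kl},
\]
where the $R_{ijij}$ are the sectional curvatures in an orthonormal frame. The letters $c$ and $C$ denote positive constants that depend only on $n$.

The first step is to show that $J$ invariant negative directions of the Riemannian Einstein-Hilbert action with disjoint supports give $\ind(\gamma)\geq J-1$. Only one direction is lost, because a connected horizon imposes only one area constraint. For uniform strings, the relation between the Euclidean negative mode of \cite{GPY} and the Gregory-Laflamme instability is classical \cite{Reall}.

We then need negative directions that can be localized on an unknown metric. Ozuch \cite{Ozuch} destabilized static Ricci-flat four-manifolds with the Maxwell stress tensor of the two-form $\omega=\nabla(\partial_\tau)^\flat$. We use the absolute value $\sqrt{-\omega^2}$ of this form, which has a favorable sign in every dimension. It shows that a region without negative directions satisfies
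\[
 \int\chi^2|dW|^2\,d\mu\leq(n-1)\int W^2|d\chi|^2\,d\mu .
\]
This inequality prevents $W$ from concentrating. An $\varepsilon$-regularity argument then shows that a ball on which $N$ is close to $1$ on average, and whose center is on the horizon, carries a negative direction.

It remains to find many such balls using only the mass. We have no bound on the curvature, the surface gravity or the shape of the horizon, and the horizon could a priori hide in a long collapsed region where $N$ is small. We exclude this with a harmonic map $X\to Z$ and an induction on scales.

\section{Test tensors on the Riemannian section}\label{sec:test}

\subsection{From invariant tensors to initial data}

For a compactly supported Lipschitz symmetric two-tensor $h$ on $X$, set
\begin{equation}\label{eq:P}
 \cP(h)=\int_X\Big(|\nabla h|^2-2\langle\Ro h,h\rangle-|\dv h|^2-\frac1{n-1}|\dv h-d\tr h|^2\Big)d\mu .
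\end{equation}
On transverse-traceless tensors this is the Lichnerowicz quadratic form. The divergence terms take care of the conformal factor, so that no projection is needed; a conformally covariant operator plays this role in dimension four in \cite{BO}.

Let $h$ be smooth, invariant, compactly supported and small. Then $g'=g+h$ has the form $N'^2d\tau^2+\gamma'$. Here $\gamma'$ is the restriction of $g'$ to the smooth hypersurface $\widehat M=\{\tau=0\}\cup\{\tau=\pi/\kappa\}$, which is the double of $M$, and $\gamma'$ is symmetric across $\Sigma$.

The conformal Laplacian of $\gamma'$ is a small compactly supported perturbation of a multiple of $\Delta_\gamma$. By Lemma~\ref{lem:iso}, there is therefore a unique small $w\in C^{2,\alpha}_q(\widehat M)$ such that
\[
 \gamma_h=e^{2w}\gamma'
\]
is scalar-flat, and $w$ depends smoothly on $h$ in any finite-dimensional space. By uniqueness $w$ is even across $\Sigma$. Hence $\Sigma$ is totally geodesic for $\gamma_h$, the metric $\gamma_h$ is admissible, and $w$ defines a smooth invariant function on $X$. Let $m_h$ and $A_h$ be the mass and the boundary area of $\gamma_h$, and set
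\[
 F(h)=16\pi(m_h-m)-2\kappa(A_h-A).
\]

\begin{lemma}\label{lem:identity}
With $d\mu'=\frac\kappa{2\pi}dv_{g'}$, we have
\begin{equation}\label{eq:exact}
 F(h)=-\int_Xe^{(n-2)w}\big(\Scal_{g'}+(n-1)(n-2)|dw|_{g'}^2\big)\,d\mu'.
\end{equation}
Moreover, $dF(0)=0$ and $\frac{d^2}{ds^2}\big|_{s=0}F(sh)\leq\frac12\cP(h)$.
\end{lemma}

\begin{proof}
Near infinity, $e^{(n-3)w/2}$ is $\gamma$-harmonic. So the flux $\phi=\lim_{R\to\infty}\int_{\{r=R\}}\partial_\nu w$, computed in $M$, exists and depends smoothly on $h$. Terms quadratic in the decaying quantities do not contribute to fluxes, since $2q>d-2$. The definition of the mass gives
\begin{equation}\label{eq:massflux}
 16\pi(m_h-m)=-2(n-2)\phi .
\end{equation}

We compute in two ways the integral $I$ of the scalar curvature of
\[
 \widetilde g=e^{2w}g'=\widetilde N^2d\tau^2+\gamma_h
\]
against $\frac\kappa{2\pi}dv_{\widetilde g}$, as a limit over the sets $\{r\leq R\}$. Since $\gamma_h$ is scalar-flat, $\Scal_{\widetilde g}=-2\widetilde N^{-1}\Delta_{\gamma_h}\widetilde N$. Since $\widetilde g$ is smooth and $\tau$ has period $2\pi/\kappa$, we have $|d\widetilde N|_{\gamma_h}=\kappa$ on $\Sigma$. The flux of $N$ at infinity is $\kappa A$, and $\widetilde N=e^wN$ there. Hence
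\[
 I=2\kappa A_h-2(\kappa A+\phi).
\]
On the other hand, the formula for a conformal change and an integration by parts give
\[
 I=\int_Xe^{(n-2)w}\big(\Scal_{g'}+(n-1)(n-2)|dw|^2_{g'}\big)d\mu'-2(n-1)\phi .
\]
Together with \eqref{eq:massflux}, this proves \eqref{eq:exact}.

Now replace $h$ by $sh$, and write $w=s\dot w+\cO(s^2)$ and $Y=\dv h-d\tr h$. At the Ricci-flat metric $g$, the variation formulas of \cite[Theorem~1.174]{Besse} give $\Scal_{g+sh}=s\dv Y+\cO(s^2)$ and
\[
 \int_X\Scal_{g+sh}\,d\mu'=-\frac{s^2}4\int_X\big(|\nabla h|^2-2\langle\Ro h,h\rangle-|\dv h|^2-|Y|^2\big)d\mu+\cO(s^3).
\]
The other terms of order $s^2$ in \eqref{eq:exact} contribute
\[
 \int_X\big((n-2)\langle d\dot w,Y\rangle-(n-1)(n-2)|d\dot w|^2\big)d\mu .
\]
Completing the square, we find
\[
 F(sh)=s^2\Big(\frac14\cP(h)-(n-1)(n-2)\int_X\Big|d\dot w-\frac Y{2(n-1)}\Big|^2d\mu\Big)+\cO(s^3).\qedhere
\]
\end{proof}

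For $p\in\Sigma$, we call the ball $B(p,R)\subset X$ \emph{unstable} if $\cP(h)<0$ for some smooth invariant $h$ with compact support in it, and \emph{stable} otherwise.

\begin{proposition}\label{prop:index}
If there are $J$ disjoint unstable balls, then $\ind(\gamma)\geq J-1$.
\end{proposition}

\begin{proof}
The corresponding tensors span a space $H$ of dimension $J$ on which $\cP$ is negative definite. By Lemma~\ref{lem:identity}, so is the Hessian of $F$ at $0$. The differential of $h\mapsto A_h$ at $0$ vanishes on a subspace $H_0\subset H$ of dimension $J-1$.

To fix the area exactly, we use one more direction. The tensor $\Ric_\gamma$ is not identically zero, since otherwise \eqref{eq:static} would give $|dN|\equiv\kappa$, contradicting \eqref{eq:decay}. Choose $\zeta\geq0$ with compact support in $M\setminus\Sigma$ such that $h_0=\zeta\Ric_\gamma\not\equiv0$, and pull $h_0$ back to $X$. In this direction, the linearization of $\Scal_{\gamma_h}=0$ is
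\[
 \dv_\gamma(\dv_\gamma h_0-d\tr h_0)-\zeta|\Ric_\gamma|^2=2(n-2)\Delta_\gamma\dot w .
\]
Integrating over $M$ and using \eqref{eq:massflux} and $dF(0)=0$, we obtain
\begin{equation}\label{eq:transversal}
 2\kappa\dot A=16\pi\dot m=\int_M\zeta|\Ric_\gamma|^2dv_\gamma>0 .
\end{equation}
The implicit function theorem gives a smooth function $t(h)=\cO(|h|^2)$ near $0\in H_0$ with $A_{h+t(h)h_0}=A$. Along the family $\gamma_{h+t(h)h_0}$, the mass is $m+F(h+t(h)h_0)/16\pi$. Since $dF(0)=0$, it has a nondegenerate local maximum at $h=0$.
\end{proof}

\begin{remark}\label{rem:entropy}
By \eqref{eq:transversal}, we may equally choose $t(h)$ so as to keep the mass constant. The area then has a nondegenerate local minimum at $\gamma$ along a $(J-1)$-parameter family.
\end{remark}

\subsection{The absolute value of the Killing two-form}

Let $K=\partial_\tau$ and $\omega_{ij}=\nabla_iK_j$, that is, $\omega=dN\wedge N\,d\tau$. This is a smooth decomposable two-form with $|\omega|^2=2W^2$. Because $g$ is Ricci-flat, $\omega$ is closed and coclosed. Consequently,
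\begin{equation}\label{eq:omega}
 \nabla^*\nabla\omega=2\Ro\omega,\qquad \nabla^i(\omega_{ip}\omega_j{}^p)=\tfrac12\nabla_j(W^2),\qquad \Delta(N^2)=4W^2 .
\end{equation}
These are the Weitzenb\"ock formula, the conservation of the Maxwell stress tensor, and the Bochner formula for $K$. On $\{W>0\}$, write $\omega=W\,e^1\wedge e^2$ with $e^1,e^2$ orthonormal, and let $P=e^1\otimes e^1+e^2\otimes e^2$. Then $\omega_{ip}\omega_j{}^p=W^2P_{ij}$. We extend the invariant tensor $WP$ by zero to $\{W=0\}$.

\begin{proposition}\label{prop:test}
The tensor $WP$ is locally Lipschitz. For every compactly supported Lipschitz function $\chi$,
\begin{equation}\label{eq:test}
 \cP(\chi WP)\leq2\int_XW^2|d\chi|^2d\mu-\frac2{n-1}\int_X\chi^2|dW|^2d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Denote by $\top$ and $\perp$ the components along and orthogonal to the image of $P$. On $\{W>0\}$, the tensors $P$ and $j=e^1\wedge e^2$ both have constant squared norm $2$, and
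\[
 |\nabla P|^2=|\nabla j|^2=2\sum_{a=1}^2|(\nabla e^a)^\perp|^2,\qquad
 \langle\Ro P,P\rangle=\langle\Ro j,j\rangle=2R_{1212}.
\]
In particular $|\nabla(WP)|=|\nabla\omega|$ there. As $WP$ is continuous, it is locally Lipschitz. The derivative of a Lipschitz tensor vanishes almost everywhere on its zero set, so we may ignore $\{W=0\}$ in all the integrals below.

Let $h=\chi WP$. The identities above and the first equation of \eqref{eq:omega} give
\[
 \int_X\big(|\nabla h|^2-2\langle\Ro h,h\rangle\big)d\mu
 =\int_X\big(|\nabla(\chi\omega)|^2-2\chi^2\langle\Ro\omega,\omega\rangle\big)d\mu
 =2\int_XW^2|d\chi|^2d\mu .
\]
The second equation of \eqref{eq:omega} reads $\dv(W^2P)=W\,dW$, hence $\dv(WP)=(dW)^\perp$. With $a=\chi\,dW$ and $b=W\,d\chi$, we thus have
\[
 \dv h=a^\perp+b^\top,\qquad d\tr h-\dv h=(2a+b)^\top+(a+2b)^\perp .
\]
Therefore
\begin{equation}\label{eq:testexact}
 \cP(h)=\int_X\Big(2|b|^2-|a^\perp|^2-|b^\top|^2-\frac{|(2a+b)^\top|^2+|(a+2b)^\perp|^2}{n-1}\Big)d\mu .
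\end{equation}
The inequality $|(2a+b)^\top|^2\geq2|a^\top|^2-|b^\top|^2$ now yields \eqref{eq:test}.
\end{proof}

\begin{corollary}\label{cor:cacc}
If $B(p,R)$ is stable, then every invariant Lipschitz function $\chi$ with compact support in $B(p,R)$ satisfies
\begin{equation}\label{eq:cacc}
 \int_X\chi^2|dW|^2d\mu\leq(n-1)\int_XW^2|d\chi|^2d\mu .
\end{equation}
\end{corollary}

\begin{proof}
Approximate $\chi WP$ in $H^1$ by smooth tensors with compact support in the ball, and average them over $O(2)$. This shows that $\cP(\chi WP)\geq0$.
\end{proof}

\begin{remark}
For $n=4$, the tensor used in \cite{Ozuch} for static metrics is a multiple of the trace-free part of $W^2P$. The higher-dimensional tensor of \cite{Ozuch} is built from the solution of a global Poisson equation, and compactly supported destabilizing tensors on the Schwarzschild-Tangherlini metrics were obtained from it by Delay \cite{Delay}.

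On the five-dimensional uniform string of horizon radius $1$, formula \eqref{eq:testexact} with $\chi=\cos(\xi y)$ is negative for $|\xi|<1/\sqrt3$. The numerical Gregory-Laflamme threshold is $|\xi|\approx0.876$, see \cite{FMR1}.
\end{remark}

\section{Destabilization of a horizon in a weak field}\label{sec:eps}

\subsection{Consequences of nonnegative Ricci curvature}

Write $B_s=B(p,s)$, and let $\fint$ denote averages with respect to $\mu$. The following facts hold on every complete noncompact $n$-manifold with $\Ric\geq0$, with no lower bound on the volume.
\begin{enumerate}
\item[(R1)] Bishop-Gromov: $V(p,\theta s)\geq\theta^nV(p,s)$ for $0<\theta\leq1$.
\item[(R2)] Sobolev \cite{SC}: $\big(\fint_{B_s}|f|^{\frac{2n}{n-2}}\big)^{\frac{n-2}n}\leq C\fint_{B_s}(s^2|df|^2+f^2)$ for $f\in H_0^1(B_s)$.
\item[(R3)] Poincar\'e \cite{Buser}: $\fint_{B_s}\big|f-\fint_{B_s}f\big|^2\leq Cs^2\fint_{B_s}|df|^2$.
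\item[(R4)] Mean value \cite{LiSchoen}: $\sup_{B_{s/2}}f\leq C\fint_{B_s}f$ for subharmonic $f\geq0$.
\item[(R5)] Cutoffs \cite[Theorem~6.33]{CC}: there is a function $0\leq\chi\leq1$, compactly supported in $B_s$ and equal to $1$ on $B_{s/2}$, with $s|d\chi|+s^2|\Delta\chi|\leq C$.
\item[(R6)] Heat kernel \cite{LiYau}:
\[
 \frac{c}{V(p,\sqrt t)}\,e^{-d(p,z)^2/3t}\leq H_t(p,z)\leq\frac C{V(p,\sqrt t)}\,e^{-d(p,z)^2/5t}.
\]
\end{enumerate}

\subsection{An $\varepsilon$-regularity theorem}

\begin{theorem}\label{thm:eps}
There is $\varepsilon_0=\varepsilon_0(n)>0$ such that, if $p\in\Sigma$ and
\[
 \fint_{B(p,R)}(1-N^2)\leq\varepsilon_0,
\]
then $B(p,R)$ is unstable.
\end{theorem}

The proof combines a reverse H\"older inequality with harmonic replacement, as in the regularity theory of Giaquinta-Giusti \cite{GG}.

\begin{proof}
Suppose that $B_R$ is stable. Let $f=N^2$, so that $0\leq f\leq1$, $\Delta f=4W^2$ and $|df|^2=4fW^2$. For $0<s\leq R$, set
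\[
 E(s)=s^2\fint_{B_s}W^2,\qquad a(s)=\fint_{B_s}(1-f).
\]
Since $f(p)=0$, we have $a(s)\to1$ as $s\to0$. We will contradict this.

Apply \eqref{eq:cacc} to a cutoff function of the distance to $p$ that equals $1$ on $B_{s/2}$ and is compactly supported in $B_s$. With (R2) applied to $\chi W$, and (R1), we get
\[
 \Big(\fint_{B_{s/2}}W^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}\leq C\fint_{B_s}W^2 .
\]
Since $(1-f)^{n/2}\leq1-f$, H\"older's inequality gives
\begin{equation}\label{eq:small}
 \fint_{B_{s/2}}(1-f)W^2\leq C\,a(s)^{2/n}\fint_{B_s}W^2 .
\end{equation}

Let $\bar f\in f+H_0^1(B_{s/2})$ be harmonic. The maximum principle gives $f\leq\bar f\leq1$, and so
\begin{equation}\label{eq:replace}
 \int_{B_{s/2}}|d(\bar f-f)|^2d\mu=\int_{B_{s/2}}(\bar f-f)\Delta f\,d\mu\leq4\int_{B_{s/2}}(1-f)W^2d\mu .
\end{equation}
The function $|d\bar f|^2$ is subharmonic by Bochner's formula, and $\bar f$ has no more energy than $f$. By (R4),
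\begin{equation}\label{eq:grad}
 \sup_{B_{s/4}}|d\bar f|^2\leq C\fint_{B_s}W^2 .
\end{equation}
Now observe that
\[
 W^2=\tfrac14|df|^2+(1-f)W^2\leq\tfrac12|d\bar f|^2+\tfrac12|d(\bar f-f)|^2+(1-f)W^2 .
\]
Averaging over $B_{\theta s}$ with $0<\theta\leq\frac14$, and using \eqref{eq:small}--\eqref{eq:grad} and (R1), we obtain
\begin{equation}\label{eq:Edecay}
 E(\theta s)\leq C_1\theta^2\big(1+\theta^{-n}a(s)^{2/n}\big)E(s)
\end{equation}
with $C_1=C_1(n)$. Moreover, (R1), (R3) and $|df|\leq2W$ give
\begin{equation}\label{eq:adrift}
 a(\theta s)\leq a(s)+C\theta^{-n}E(s)^{1/2}.
\end{equation}
Fix $\theta=\theta(n)\leq\frac14$ with $8C_1\theta^2\leq1$, and let $a_*=\theta^{n^2/2}<1$. By \eqref{eq:Edecay}, the inequality $a(s)\leq a_*$ implies $E(\theta s)\leq E(s)/4$.

To start the iteration, take the cutoff $\chi$ of (R5) on $B_R$. Then
\[
 4\int_X\chi W^2d\mu=\int_X(f-1)\Delta\chi\,d\mu\leq C\varepsilon_0R^{-2}V(p,R).
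\]
Thus $E(R/2)\leq C\varepsilon_0$, and also $a(R/2)\leq2^n\varepsilon_0$. Let $s_i=\theta^iR/2$. As long as $a(s_0),\dots,a(s_i)\leq a_*$, we have $E(s_l)\leq4^{-l}C\varepsilon_0$ for $l\leq i$, and \eqref{eq:adrift} gives
\[
 a(s_{i+1})\leq2^n\varepsilon_0+C\theta^{-n}\varepsilon_0^{1/2},
\]
with $C$ independent of $i$. If $\varepsilon_0(n)$ is small, the right-hand side is at most $a_*$. By induction $a(s_i)\leq a_*<1$ for all $i$, which is the desired contradiction.
\end{proof}

\section{Estimates in terms of the mass and proof of the main theorems}\label{sec:mass}

In this section the black hole is bubble-free, and we fix a continuous extension of $y$ to $M$.

\subsection{Harmonic coordinates and a scalar potential}

For a smooth map $u:X\to Z$, let $du^1,\dots,du^{n-1}$ be the pullbacks of a parallel orthonormal coframe of $Z$, and let $G^{ab}=\langle du^a,du^b\rangle$.

\begin{proposition}[Appendix~\ref{sec:app}]\label{prop:harmonic}
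There is an invariant harmonic map $u=(u_{\R},u_T):X\to\R^d\times T$, with $u_T$ homotopic to the given extension of $y$, such that $G\leq I$. In particular, $u$ is $1$-Lipschitz. The function
\[
 \Phi=(1-N^2)+\tr(I-G)\geq1-N^2
\]
tends to $0$ at infinity, the function $\lambda=-\Delta\Phi=4W^2+2|\nabla du|^2$ is bounded, and
\begin{equation}\label{eq:mass}
 \int_X\lambda\,d\mu=32\pi m .
\end{equation}
\end{proposition}

Formula \eqref{eq:mass} is the analogue of Bartnik's expression for the mass in harmonic coordinates \cite{Bartnik}. We regard $\Phi$ as a Newtonian potential with density $\lambda$. Estimating it requires a lower bound on the volume of balls. The next lemma provides such a bound wherever $\Phi$ is small. It is a form of the principle, from Cheeger-Colding theory, that almost splitting maps have large image, and we give a direct proof.

\begin{lemma}\label{lem:volume}
Let $\varepsilon_1=2^{-n-2}$. There is $c_1=c_1(n)>0$ such that, for $p\in\Sigma$ and $R>0$,
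\[
 \fint_{B(p,R)}\Phi\leq\varepsilon_1\qquad\Longrightarrow\qquad V(p,R)\geq c_1v(R).
\]
\end{lemma}

\begin{proof}
Write $V=V(p,R)$, and let $\chi$ be the cutoff of (R5) on $B(p,R)$. Set
\[
 \eta=\chi\,(2N^2-1)_+,\qquad \sigma=u_*(\eta\det G\,d\mu).
\]
Thus $\sigma$ is a positive measure on $Z$, supported in the compact set $S=u(\operatorname{supp}\eta)$. Since $0\leq G\leq I$, we have $\det G\geq1-\tr(I-G)$, and hence $(2N^2-1)_+\det G\geq1-2\Phi$. The total mass of $\sigma$ therefore satisfies
\begin{equation}\label{eq:sigma}
 \|\sigma\|\geq V(p,R/2)-2\varepsilon_1V\geq2^{-n-1}V .
\end{equation}

We next bound the derivative of $\sigma$. We have $\int\chi\lambda\,d\mu=-\int\Phi\,\Delta\chi\,d\mu\leq CR^{-2}V$. Let $(Q_{ab})$ be the adjugate matrix of $G$. Since $|du|\leq C$, the Cauchy-Schwarz inequality gives
\[
 \int_X|d(\eta Q_{ab})|\,d\mu\leq C\int_X\big(|d\chi|+\chi W+\chi|\nabla du|\big)d\mu\leq CR^{-1}V .
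\]
For $\varphi\in C_c^\infty(Z)$, we have $\det G\cdot(\partial_a\varphi)\circ u=\sum_bQ_{ab}\langle d(\varphi\circ u),du^b\rangle$. The forms $du^b$ are coclosed, so an integration by parts and \eqref{eq:sigma} yield
\[
 \Big|\int_Z\partial_a\varphi\,d\sigma\Big|
 =\Big|\sum_b\int_X(\varphi\circ u)\,\langle d(\eta Q_{ab}),du^b\rangle\,d\mu\Big|
 \leq CR^{-1}\|\sigma\|\sup|\varphi| .
\]
It follows that a translation of $Z$ of length at most $s$ changes $\sigma$ by at most $C_2sR^{-1}\|\sigma\|$ in total variation, for some $C_2=C_2(n)\geq1$.

Take $s=R/(2C_2)$, and let $\bar\sigma$ be the average of the translates of $\sigma$ over the ball of radius $s$ about the origin of the group $Z$. Then $\|\sigma-\bar\sigma\|\leq\|\sigma\|/2$, and $\bar\sigma$ has density at most $\|\sigma\|/v(s)$. Hence
\[
 \|\sigma\|=\sigma(S)\leq\frac{\|\sigma\|}2+\frac{|S|\,\|\sigma\|}{v(s)},
\]
and so $|S|\geq v(s)/2\geq c\,v(R)$.

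Finally, $u$ descends to a $1$-Lipschitz map $M\to Z$ between manifolds of the same dimension. The set $S$ lies in the image of $\Omega=\{z\in M:d(p,z)<R,\ N^2\geq\frac12\}$. Therefore $|S|\leq\operatorname{vol}_\gamma(\Omega)\leq\sqrt2\int_\Omega N\,dv_\gamma\leq\sqrt2\,V$.
\end{proof}

For $y\in T$ and $R>0$, define
\begin{equation}\label{eq:Psi}
 \Psi_y(R)=\int_{R^2}^\infty\frac1{v(\sqrt t)}\int_Xe^{-d_T(y,u_T(z))^2/5t}\,\lambda(z)\,d\mu(z)\,dt .
\end{equation}
This is finite because $d\geq3$, and it is nonincreasing in $R$. It depends on the black hole only through a measure of total mass $32\pi m$ on $T$.

\begin{proposition}\label{prop:criterion}
There is $\varepsilon_2=\varepsilon_2(n)>0$ such that, if $p\in\Sigma$ and $\Psi_{u_T(p)}(R)\leq\varepsilon_2$, then $B(p,R)$ is unstable.
\end{proposition}

\begin{proof}
Write $\Psi=\Psi_{u_T(p)}$, and let $e^{t\Delta}$ be the heat semigroup. The functions $\Phi$ and $\lambda$ are bounded, so $\partial_te^{t\Delta}\Phi=-e^{t\Delta}\lambda$. Since $\Phi\to0$ at infinity and $X$ has infinite volume, (R6) shows that $e^{t\Delta}\Phi(p)\to0$ as $t\to\infty$. The lower bound in (R6) therefore gives
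\[
 \fint_{B(p,s)}\Phi\leq C\,e^{s^2\Delta}\Phi(p)=C\int_{s^2}^\infty\int_XH_t(p,z)\lambda(z)\,d\mu(z)\,dt .
\]
We now use the upper bound in (R6) and the inequality $d(p,z)\geq d_T(u_T(p),u_T(z))$. They show that, for some $C_3=C_3(n)$,
\begin{equation}\label{eq:potential}
 V(p,\cdot)\geq2^{-n}c_1v\ \text{ on }[s,\infty)\qquad\Longrightarrow\qquad\fint_{B(p,s)}\Phi\leq C_3\Psi(s).
\end{equation}

Let $\varepsilon=\min(\varepsilon_0,\varepsilon_1)$ and $\varepsilon_2=\varepsilon/C_3$. We prove by descending induction on the integer $i\geq0$ that
\begin{equation}\label{eq:induction}
 \fint_{B(p,s)}\Phi\leq\varepsilon\qquad\text{for all }s\geq2^iR .
\end{equation}
This holds for large $i$, since $\Phi\to0$ at infinity. Assume that it holds for $i+1$. For every $s\geq2^iR$, (R1) and Lemma~\ref{lem:volume} give
\[
 V(p,s)\geq2^{-n}V(p,2s)\geq2^{-n}c_1v(s).
\]
By \eqref{eq:potential}, the average of $\Phi$ on $B(p,s)$ is at most $C_3\Psi(R)\leq\varepsilon$ for these $s$. This completes the induction.

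For $i=0$, \eqref{eq:induction} gives $\fint_{B(p,R)}(1-N^2)\leq\varepsilon_0$, and Theorem~\ref{thm:eps} applies.
\end{proof}

\subsection{Application to black branes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v_T(s)$ be the volume of a ball of radius $s$ in $T$. Volume doubling in $T$ gives, for every $y'\in T$,
\[
 \int_Te^{-d_T(y,y')^2/5t}\,dy\leq C\,v_T(\sqrt t),\qquad\text{and}\qquad v(s)\geq c\,s^dv_T(s).
\]
By \eqref{eq:mass} and \eqref{eq:Psi},
\[
 \frac1{|T|}\int_T\Psi_y(R)\,dy\leq\frac{Cm}{|T|}\int_{R^2}^\infty t^{-d/2}dt\leq C\Big(\frac{r_0}R\Big)^{d-2}.
\]
Choose $R=C_4(n)\,r_0$ so that the right-hand side is at most $\varepsilon_2/2$. Then the set
\[
 T'=\{y\in T:\Psi_y(R)\leq\varepsilon_2\}
\]
has volume at least $|T|/2$. Let $y_1,\dots,y_J$ be a maximal family of points of $T'$ at mutual distances at least $2R$. The balls of radius $2R$ about them cover $T'$, so $J\geq c\,|T|\,r_0^{-k}$.

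By the definition of a black brane, $u_T:\Sigma\to T$ is surjective. Choose $p_i\in\Sigma$ with $u_T(p_i)=y_i$. The balls $B(p_i,R)$ are disjoint because $u_T$ is $1$-Lipschitz, and they are unstable by Proposition~\ref{prop:criterion}. Proposition~\ref{prop:index} gives $\ind(\gamma)\geq J-1$.
\end{proof}

Corollary~\ref{cor:HM} follows with $\mu_n=c(n)^{n-4}$, since $L/r_0=(L^{n-3}/m)^{1/(n-4)}$.

\subsection{Application to the diameter of the horizon}

\begin{proof}[Proof of Theorem~\ref{thm:hoop}]
Dilating the factor $\R^d$ shows that $v(\Lambda s)\geq\Lambda^dv(s)$ for $\Lambda\geq1$. Bounding the exponential in \eqref{eq:Psi} by $1$ and using \eqref{eq:rho}, we find
\[
 \Psi_y(\Lambda\rho)\leq64\pi m\int_{\Lambda\rho}^\infty\frac{s\,ds}{v(s)}\leq64\pi\Lambda^{2-d}\qquad\text{for all }y\in T .
\]
By Proposition~\ref{prop:criterion}, there is $C_5(n)$ such that every ball of radius $R=C_5\rho$ centered on $\Sigma$ is unstable.

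Let $p_0\in\Sigma$ be one of two points realizing $\diam\Sigma$. Since $\Sigma$ is connected, it contains a point $p_i$ with $d(p_0,p_i)=2iR$ for every integer $0\leq i\leq\diam\Sigma/(2R)$. The balls $B(p_i,R)$ are disjoint, and Proposition~\ref{prop:index} gives $\ind(\gamma)\geq\lfloor\diam\Sigma/(2R)\rfloor$. This proves the first assertion.

For the second, note that $v(s)\geq c\,s^d\min(s,L)^k$. If $m\leq L^{n-3}$ and $s_0=\Lambda m^{1/(n-3)}$ with $\Lambda\geq1$, then
\[
 m\int_{s_0}^\infty\frac{s\,ds}{v(s)}\leq Cm\big(s_0^{3-n}+L^{-k}s_0^{2-d}\big)\leq C\Lambda^{2-d}.
\]
Hence $\rho\leq Cm^{1/(n-3)}$, and \eqref{eq:hoop} follows.
\end{proof}

\section{Remarks on the scope of the results}

\subsection{The hypotheses}

Some smallness of the mass is needed in Corollary~\ref{cor:HM}: uniform strings above the threshold have no Gregory-Laflamme mode, and stable non-uniform strings are found numerically in \cite{FMR2,ELMST}. We have not tried to optimize $\mu_n$.

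The connectedness of the horizon is part of the scenario of \cite{HM}. It makes the Riemannian section smooth and leaves a single area constraint. Arrays of separate black holes, rotating solutions and charged branes are not covered.

\subsection{The dynamical problem}

Our instability is variational. We construct exact vacuum initial data and perturbations of negative canonical energy, but not exponentially growing modes; see \cite{HW,PW} for the relation between the two. Nor do we prove that a thin string pinches off. Corollary~\ref{cor:HM} says that if a thin string converges to a static vacuum solution of the same topology, without gaining mass, then the limit is again unstable.

\appendix

\section{Analysis on Kaluza-Klein ends}\label{sec:app}

Extend $r$ to a positive function. Fix $\alpha\in(0,1)$. The space $C^{j,\alpha}_\beta$ consists of the $C^{j,\alpha}$ functions whose scale-invariant $C^{j,\alpha}$ norms, on the balls of radius $r/2$ in the cover of the end that unwraps $T$, are $\cO(r^{-\beta})$. By \eqref{eq:decay}, Schauder estimates hold uniformly on these balls. On $X$ we only consider invariant functions, for which $\Delta_g=\Delta_\gamma+\langle d\log N,d\,\cdot\,\rangle$.

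\begin{lemma}\label{lem:iso}
The operators $\Delta_g$ on $X$ and $\Delta_\gamma$ on $\widehat M$ are isomorphisms $C^{2,\alpha}_q\to C^{0,\alpha}_{q+2}$.
\end{lemma}

\begin{proof}
Injectivity follows from the maximum principle. For both operators,
\[
 \Delta r^{-q}=-q(d-2-q)\,r^{-q-2}(1+o(1)),
\]
which is negative for large $r$. The manifold is therefore nonparabolic, and Green potentials of compactly supported functions are $\cO(r^{-q})$ by the maximum principle. Adding a suitable one to $r^{-q}$, we get a positive function $b=\cO(r^{-q})$ such that $-\Delta b$ is everywhere at least a positive multiple of $r^{-q-2}$. With $b$ as a barrier, the solutions of the Dirichlet problems $\Delta w=f$ on an exhaustion subconverge, for $f\in C^{0,\alpha}_{q+2}$, to a solution $w=\cO(r^{-q})$. Schauder estimates give $w\in C^{2,\alpha}_q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
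We first construct $u$ near infinity. The Green function $\Gamma$ of $Z$ is $\cO(\ell^{2-d})$ at large distance $\ell$, with gradient $\cO(\ell^{1-d})$. Fix $o\in Z$, and for $f\in C^{0,\alpha}_{q+1}(Z)$ set
\[
 \xi(z)=-\int_Z\big(\Gamma(z,z')-\vartheta\,\Gamma(o,z')\big)f(z')\,dz' .
\]
Here $\vartheta=0$ if $d\geq4$, in which case $1<q<d-2$, and $\vartheta=1$ if $d=3$, in which case $\frac12<q<1$. Then $\Delta_Z\xi=f$ and $\xi=\cO(r^{1-q})$. By Schauder estimates, this defines a bounded right inverse of $\Delta_Z:C^{2,\alpha}_{q-1}\to C^{0,\alpha}_{q+1}$.

By \eqref{eq:decay}, the operator $\Delta_g-\Delta_Z$, cut off to a region far enough out, has arbitrarily small norm between these spaces. The identity chart $u_0=(x,y)$ satisfies $\Delta_gu_0\in C^{0,\alpha}_{q+1}$. A Neumann series therefore gives an $\R^{n-1}$-valued function $\xi\in C^{2,\alpha}_{q-1}$ such that $u_0+\xi$ is harmonic near infinity.

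Extend $u_0+\xi$ to a smooth invariant map $X\to Z$ in the prescribed homotopy class. Its Laplacian has compact support, and by Lemma~\ref{lem:iso} we can remove it by adding a function in $C^{2,\alpha}_q$. We obtain a harmonic map $u$, which we still write $u_0+\xi$ on the end, with $\xi\in C^{2,\alpha}_{q-1}$.

In particular, $G\to I$ at infinity and $|\nabla du|=\cO(r^{-1-q})$. For a constant unit vector $(t_a)$, the function $|\sum_at_adu^a|^2$ is subharmonic by Bochner's formula and tends to $1$. Hence $G\leq I$. Bochner's formula and \eqref{eq:omega} also give $-\Delta\Phi=4W^2+2|\nabla du|^2=\cO(r^{-2-2q})$, which is bounded and integrable.

It remains to compute the flux of $\Phi$. Write $e=\gamma-\gamma_Z$ and $e_0=N^2-1$. Up to errors $\cO(r^{-1-2q})$, which have no flux at infinity, we have
\begin{align*}
 \partial_b\Phi&=\partial_b\big(e_{aa}-e_0-2\partial_a\xi^a\big),\\
 \Delta_Z\xi^b&=\partial_ae_{ab}-\tfrac12\partial_b(e_{aa}+e_0),
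\end{align*}
where the second line is the equation $\Delta_gu^b=0$. Combining the two,
\[
 \partial_b\Phi=-2(\partial_ae_{ab}-\partial_be_{aa})-2\partial_a(\partial_b\xi^a-\partial_a\xi^b)+\cO(r^{-1-2q}).
\]
The second term is the divergence of a two-form, so it has no flux through the closed hypersurfaces $\{r=R\}$. The flux of $\Phi$ at infinity is thus $-32\pi m$, which proves \eqref{eq:mass}.
\end{proof}

\end{document}
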